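\documentclass{amsart}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bk}{\mathbf k}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Isometries between boundaries of convex bodies]{Isometries between the boundaries of symmetric or somewhere smooth convex bodies are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ and $L$ be bounded convex bodies in real Banach spaces $X$ and $Y$. We prove that a bijective isometry $f:\partial K\to\partial L$ extends to an affine isometry of $X$ onto $Y$ whenever $K$ is centrally symmetric or has at least one Lipschitz smooth boundary point. The first case contains the recent solution of Tingley's problem, where both bodies are unit balls. The second covers all bounded convex bodies in spaces isomorphic to a Hilbert space or to $L_p$ with $2\le p<\infty$.
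\end{abstract}
\maketitle

\section{Introduction}

Mazur and Ulam \cite{MU} showed that bijective isometries between real normed spaces are affine, and Mankiewicz \cite{Man} proved the same for bijective isometries between convex bodies. Tingley \cite{Tingley} asked whether an isometry between two unit spheres already extends to a linear isometry of the spaces. Cabello S\'anchez \cite[\S1]{San} singled out the following statement as the ultimate form of this question.

\begin{problem}\label{pr:main}
Let $K\subseteq X$ and $L\subseteq Y$ be convex bodies in Banach spaces, and let $f:\partial K\to\partial L$ be a bijective isometry. Does $f$ extend to an affine isometry of $X$ onto $Y$?
\end{problem}

Throughout, Banach spaces are real and nonzero, a {\em convex body} is a closed bounded convex set with nonempty interior, and boundaries carry the distance given by the norm. Boundedness is necessary: in $\ell_\infty^2$ the map $(a,0)\mapsto(a,|a|)$ is an isometry from the boundary of a half-plane onto the boundary of a wedge.

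Tingley's problem is the case in which $K$ and $L$ are the unit balls. Kadets and Mart\'\i n \cite{KM} solved it for finite-dimensional polyhedral spaces. Banakh solved it for absolutely smooth planes \cite{Ban} and then, using \cite{BCS}, for all planes \cite{Ban2}. In September 2026 it was solved for all Banach spaces in the OpenAI preprint \cite{OAI}. That proof compares distances along radii, and relies on the centers of both balls being at distance $1$ from every boundary point.

For other bodies, the results known to us are finite-dimensional. Certain piecewise smooth curves in strictly convex planes are treated in \cite{San}. Nakamura and Tanaka showed in the first version of \cite{NT} that finite-dimensional spaces with isometric spheres are linearly isometric. A later version, which we have not been able to consult, is devoted to convex boundaries in finite dimensions, so we claim no priority in that case.

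We answer Problem~\ref{pr:main} for two classes of bodies in arbitrary Banach spaces. One is defined by the following notion, the analogue for bodies of the Lipschitz smoothness of convex functions \cite{Fab}.

\begin{definition}\label{d:ls}
A boundary point $y$ of a convex body $K\subseteq X$ is {\em Lipschitz smooth} if there is a nonzero $\varphi\in X^*$ such that $K$ contains the set $\{x\in X:\|x-y\|^2<\varphi(x-y)\}$.
\end{definition}

For example, every point of a relatively open flat piece of $\partial K$ is Lipschitz smooth. Our main result is the following theorem.

\begin{theorem}\label{t:main}
Let $K\subseteq X$ and $L\subseteq Y$ be convex bodies in Banach spaces. Assume that
\begin{enumerate}
\item $K$ is centrally symmetric, or
\item $K$ has at least one Lipschitz smooth boundary point.
\end{enumerate}
Then every bijective isometry $f:\partial K\to\partial L$ extends to an affine isometry of $X$ onto $Y$.
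\end{theorem}

Nothing is assumed about $L$ or about the two norms. In (1) the body $K$ may be the unit ball of any equivalent norm, unrelated to the norm in which distances are measured. When $K$ and $L$ are the unit balls, the extension preserves their centers, and we recover the theorem of \cite{OAI}.

A norm $|\cdot|$ is {\em $2$-uniformly smooth} if $|x+h|^2+|x-h|^2\le2|x|^2+C|h|^2$ for some constant $C$ and all $x,h$. Hilbert norms have this property, and so do the norms of $L_p$ and of the Schatten $p$-classes for $2\le p<\infty$, see \cite{BCL}.

\begin{corollary}\label{c:main}
If $X$ has an equivalent $2$-uniformly smooth norm, then Problem~\ref{pr:main} has an affirmative answer for all $K$, $Y$ and $L$.
\end{corollary}

Theorem~\ref{t:main} is derived from a criterion that holds for all convex bodies.

\begin{theorem}\label{t:one}
A bijective isometry $f:\partial K\to\partial L$ between the boundaries of convex bodies extends to an affine isometry of $X$ onto $Y$ if and only if there are points $p\in\inter K$ and $q\in L$ such that $\|f(x)-q\|=\|x-p\|$ for all $x\in\partial K$.
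\end{theorem}

We do not solve Problem~\ref{pr:main} completely. By the two theorems, what remains is the following question.

\begin{problem}
Does such a pair $(p,q)$ exist when neither body is centrally symmetric and neither has a Lipschitz smooth boundary point?
\end{problem}

The proofs are completed in Section~\ref{s:main}. Section~\ref{s:tools} lists the classical tools. In Section~\ref{s:align} we measure the failure of a pair $(p,q)$ by a defect, and show that a positive defect is realized on a chord through $p$ whose image passes through $q$. This step is taken from \cite{OAI}, as is the idea of comparing the two ends of that chord by homothety; only its setting is more general here. The rest of the argument is different. In Section~\ref{s:compare} we restrict the defect to a pair of segments and touch it from above by an explicit function, as in the comparison principles for viscosity solutions. In Section~\ref{s:segments} we deduce that the defect vanishes along suitably chosen segments.

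\section{Some tools from Functional Analysis}\label{s:tools}

We use the following known theorems.
\begin{itemize}
\item (Mankiewicz \cite{Man}) A bijective isometry between convex bodies extends to an affine isometry of the ambient spaces.
\item (Darbo \cite{Darbo}) Let $\chi(H)$ be the infimum of the numbers $r$ such that $H$ is a finite union of sets of diameter at most $r$. Let $T$ be a continuous self-map of a nonempty closed bounded convex set $C$ in a Banach space. If there is $\theta<1$ with $\chi(T(H))\le\theta\chi(H)$ for all $H\subseteq C$, then $T$ has a fixed point.
\item (Bishop--Phelps \cite{BP}) For a nonempty closed convex set $C$ in a Banach space, the points at which some nonzero continuous functional attains its maximum over $C$ are dense in $\partial C$.
\item (Ekeland \cite{Ek}) Let $R$ be a continuous function, bounded above, on a nonempty closed subset $Z$ of a Banach space. For every $\beta>0$ there is $y\in Z$ with $R(x)\le R(y)+\beta\|x-y\|$ for all $x\in Z$.
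\item (Borwein--Preiss, see \cite[2.5.2]{BZ}) Let $h$ be a continuous function, bounded below, on a nonempty closed bounded subset $Z$ of a Banach space, and let $\sum\mu_n$ be a convergent series of positive numbers. There are $x_n\in Z$ such that $h+\sum\mu_n\|\cdot-x_n\|^2$ attains its minimum on $Z$.
\end{itemize}

From now on, $K\subseteq X$ and $L\subseteq Y$ are convex bodies and $f:\partial K\to\partial L$ is a bijective isometry.

Let $\tilde X\supseteq X$ and $\tilde Y\supseteq Y$ be the ultrapowers along a free ultrafilter on $\mathbb N$. Let $\tilde K$ and $\tilde L$ consist of the classes of sequences from $K$ and $L$. The Minkowski functional of $K$ about an interior point is Lipschitz, and its ultralimit is the Minkowski functional of $\tilde K$. Hence $\tilde K$ is a convex body whose boundary consists of the classes of sequences from $\partial K$. The same holds for $\tilde L$.

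Acting termwise, $f$ extends to a bijective isometry $\partial\tilde K\to\partial\tilde L$ and every $\varphi\in X^*$ extends to $\tilde X$. We keep the same letters for these extensions. A non-strict inequality between continuous functions of finitely many quantities $\|x-p\|$, $\|f(x)-q\|$, $\varphi(x)$ that holds for all $x\in\partial K$ also holds for all $x\in\partial\tilde K$. We use this without further mention.

\section{Matched points and aligned chords}\label{s:align}

\begin{definition}
The {\em defect} of a pair $(p,q)\in X\times Y$ is
$$\delta(p,q)=\sup_{x\in\partial K}\big|\|f(x)-q\|-\|x-p\|\big|.$$
A pair $(p,q)\in K\times L$ is {\em matched} if $\delta(p,q)=0$. We denote by $G$ the set of $p\in K$ that belong to a matched pair.
\end{definition}

The function $\delta$ is $1$-Lipschitz in each variable. For distinct $p,p'\in K$ the ray from $p$ through $p'$ leaves $K$, so
\begin{equation}\label{e:ray}
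\|p-p'\|=\sup_{x\in\partial K}\big|\|x-p\|-\|x-p'\|\big|,
\end{equation}
and likewise in $L$. Therefore each $p\in G$ has a unique partner $F(p)\in L$, and $F:G\to L$ is an isometric embedding that extends $f$. Since $L$ is complete, $G$ is closed. Also $\dist(F(p),\partial L)=\dist(p,\partial K)$, so $F$ sends interior points to interior points.

The next lemma is \cite[Proposition 4.2]{OAI} with balls replaced by convex bodies. We include the proof, which follows the one given there.

\begin{lemma}\label{l:align}
Let $p\in\inter K$, $q\in L$ and $M=\delta(p,q)>0$. There are $x,z\in\partial\tilde K$, unit vectors $\bv\in\tilde X$, $\bw\in\tilde Y$ and numbers $A>0$, $B\ge M$ such that
$$x=p+A\bv,\qquad z=p-B\bv,\qquad f(x)=q+(A+M)\bw,\qquad f(z)=q-(B-M)\bw.$$
\end{lemma}

\begin{proof}
If $q\in\partial L$, put $z=f^{-1}(q)$ and let $x$ be the other end of the chord through $z$ and $p$. Then $M=\|p-z\|$ by (\ref{e:ray}), and the claim is clear. So assume $q\in\inter L$.

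Write $D(x)=\|f(x)-q\|-\|x-p\|$. By the triangle inequality, for all $x,z\in\partial\tilde K$,
\begin{equation}\label{e:opp}
\|x-z\|=\|x-p\|+\|p-z\|\quad\Longrightarrow\quad D(x)+D(z)\ge0.
\end{equation}
Hence $\sup D=M$ on $\partial K$, and this value is attained on $\partial\tilde K$.

For a unit vector $\bv\in\tilde X$, let $x(\bv)$ be the point of $\partial\tilde K$ on the ray $p+\IR_+\bv$, and let $\bw(\bv)$ be the unit vector in the direction of $f(x(\bv))-q$. Let $z(\bv)\in\partial\tilde K$ be the point whose image lies on the ray $q-\IR_+\bw(\bv)$. Let $T\bv$ be the unit vector in the direction of $p-z(\bv)$. The map $T$ is continuous, and the set $\mathcal E=\{\bv:D(x(\bv))=M\}$ is closed and nonempty.

Take $\bv\in\mathcal E$ and write $x=x(\bv)$, $z=z(\bv)$. Since
$$\|f(x)-q\|+\|q-f(z)\|=\|x-z\|\le\|x-p\|+\|p-z\|,$$
we have $D(z)\le-M$. So equality holds throughout, that is, $D(z)=-M$ and $\|\bv+T\bv\|=2$. By (\ref{e:opp}), every unit vector $\bv'$ with $\|\bv'+T\bv\|=2$ belongs to $\mathcal E$.

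Let $C$ be a maximal convex subset of $\mathcal E$; it is closed. Take $\bv,\bv'\in C$ and put $\bv_\tau=(1-\tau)\bv+\tau\bv'$ for $0<\tau<1$. A functional of norm $1$ norming $\bv_\tau+T\bv_\tau$ equals $1$ at $\bv'$ and at $T\bv_\tau$. Thus $\|\bv'+T\bv_\tau\|=2$, and letting $\tau\to0$ gives $\|\bv'+T\bv\|=2$. Consequently the segment $[\bv',T\bv]$ lies in $\mathcal E$. As $\bv'\in C$ was arbitrary, maximality gives $T\bv\in C$.

For $\bv_1,\bv_2\in C$ put $A_i=\|x(\bv_i)-p\|$, $B_i=\|z(\bv_i)-p\|\ge M$ and $\bw_i=\bw(\bv_i)$. If $|A_1-A_2|\le\e$ and $|B_1-B_2|\le\e$, then, $f$ being an isometry,
$$(A_1+M)\|\bw_1-\bw_2\|\le A_1\|\bv_1-\bv_2\|+2\e,\qquad B_1\|T\bv_1-T\bv_2\|\le(B_1-M)\|\bw_1-\bw_2\|+2\e.$$
So $\|T\bv_1-T\bv_2\|\le\theta\|\bv_1-\bv_2\|+4\e/M$ with $\theta=\diam K/(\diam K+M)<1$. Splitting a set $H\subseteq C$ into finitely many pieces according to the values of the two lengths, we obtain $\chi(T(H))\le\theta\chi(H)$. Darbo's theorem gives $\bv\in C$ with $T\bv=\bv$, and $x(\bv),z(\bv)$ are the required points.
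\end{proof}

\section{The defect on a pair of segments}\label{s:compare}

We begin with the function that will serve as an upper barrier. For parameters $\kappa,\lambda$ put
$$Q(s,t)=(s-t)^2+\lambda\,g(s,t),\qquad g(s,t)=(1-st)(1-\kappa t^2),\qquad b=\sqrt Q.$$

\begin{lemma}\label{l:barrier}
There is an absolute constant $C\ge0$ with the following property. Let $\kappa=10^{-5}(1+C)^{-2}$ and $0<\lambda\le16$. At every point of $(-1,1)^2$ where $b_{ss}\ge0$ and $b_{tt}\ge0$, we have $b_{st}^2-b_{ss}b_{tt}>0$ and
$$\frac{b^2\,b_{ss}b_{tt}}{b_{st}^2-b_{ss}b_{tt}}\le V\Theta\,(1-s^2)(1-t^2),\quad\mbox{where}\quad V=1-\kappa t^2,\quad\Theta=\frac{1+\kappa|t|}{1+\kappa-C\kappa|t|}\le1.001.$$
\end{lemma}

\begin{proof}
Consider the matrix
$$\mathbf Q=\frac12\begin{pmatrix}Q_{ss}&Q_{st}&Q_s\\Q_{st}&Q_{tt}&Q_t\\Q_s&Q_t&2Q\end{pmatrix}.$$
Direct differentiation gives $b^3b_{ss}=\frac12QQ_{ss}-\frac14Q_s^2$, similarly for $b_{tt}$, and $b^4(b_{st}^2-b_{ss}b_{tt})=-\det\mathbf Q$. So the quotient to be estimated equals $(b^3b_{ss})(b^3b_{tt})/(-\det\mathbf Q)$.

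For $\lambda=0$ the matrix $\mathbf Q$ has rank one, so $\Delta=-\lambda^{-2}\det\mathbf Q$ is a polynomial in $s,t,\lambda,\kappa$. For $t=0$ the rows of $\mathbf Q$ are
$$(1,\,-1-\tfrac\lambda2,\,s),\qquad(-1-\tfrac\lambda2,\,1-\lambda\kappa,\,-s-\tfrac{\lambda s}2),\qquad(s,\,-s-\tfrac{\lambda s}2,\,s^2+\lambda),$$
and $\Delta=1+\kappa+\frac\lambda4$. For $\kappa=0$ the function $Q$ is a quadratic polynomial, so $\Delta$ does not depend on $(s,t)$ and equals $1+\frac\lambda4$. Thus the polynomial $\Delta-(1+\kappa+\frac\lambda4)$ is divisible by $\kappa t$. Hence there is $C\ge0$ such that
$$\Delta\ge1+\kappa-C\kappa|t|\qquad\mbox{for }|s|,|t|\le1,\quad0\le\kappa\le1,\quad0\le\lambda\le16.$$
Fix this $C$ and the corresponding $\kappa$.

Next, $b^3b_{ss}=\lambda V(1-t^2)-\frac14\lambda^2t^2V^2\le\lambda V(1-t^2)$. With $e=s-t$ we also have
$$b^3b_{tt}=\lambda\big(g+eg_t+\tfrac12e^2g_{tt}\big)+\lambda^2\big(\tfrac12gg_{tt}-\tfrac14g_t^2\big).$$
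As $g$ is cubic in $t$, the first bracket equals $g(s,s)-\kappa se^3$. If $se<0$, then $|e|\le\min\{|t|,1-|s|\}$. So in all cases the first bracket is at most $(1-s^2)(1+\kappa|t|)$.

The second bracket is not positive. Indeed, $g_{tt}=2\kappa(3st-1)$ is not positive for $st\le\frac13$, while for $st>\frac13$ we have $|g_t|\ge\frac14$ and $\frac12gg_{tt}\le2\kappa$. The three estimates together give the lemma.
\end{proof}

The constants $C$ and $\kappa$ are fixed from now on. In the rest of this section $(p_-,q_-)$ and $(p_+,q_+)$ are matched pairs such that $p_-\ne p_+$ and the open segment $(p_-,p_+)$ lies in $\inter K$. Multiplying both norms by a constant, we assume $\|p_+-p_-\|=\|q_+-q_-\|=2$. For $s,t\in\IR$ put
$$p(s)=\tfrac{1-s}2p_-+\tfrac{1+s}2p_+,\qquad q(t)=\tfrac{1-t}2q_-+\tfrac{1+t}2q_+,\qquad\delta(s,t)=\delta(p(s),q(t)).$$
Since the endpoints are matched, $\delta(s,t)\le|s-j|+|t-j|$ for $j=\pm1$. In particular,
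\begin{equation}\label{e:out}
\delta(s,t)\le|s-t|\quad\mbox{if one of $s,t$ lies in $[-1,1]$ and the other does not lie in $(-1,1)$.}
\end{equation}

Assume that {\em the segment $[p_-,p_+]$ is not contained in $G$}.

\begin{lemma}\label{l:touch}
There is $\lambda\in(0,16]$ such that $\delta\le b$ on $[-1,1]^2$, with equality at some point of $(-1,1)^2$.
\end{lemma}

\begin{proof}
If $1>s\ge|t|$, then $\delta(s,t)^2-(s-t)^2\le4(1-s)(1-t)$ and $1-st\ge\frac12(1-t)$. The other cases are symmetric, so on $(-1,1)^2$
$$\frac{\delta(s,t)^2-(s-t)^2}{g(s,t)}\le16\big(1-\max\{|s|,|t|\}\big).$$
The left side is continuous and positive somewhere on the diagonal. Hence it attains a maximum $\lambda\in(0,16]$.
\end{proof}

Fix this $\lambda$ and a point $(s,t)\in(-1,1)^2$ with $M:=\delta(s,t)=b(s,t)$. Note that $M>|s-t|$. Apply Lemma~\ref{l:align} to the pair $(p(s),q(t))$ to get $x,z,\bv,\bw,A,B$, and put
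$$A'=A+M,\qquad B'=B-M,\qquad d=A+B=A'+B',$$
$$P=\sqrt{AB},\qquad R=\sqrt{A'B'},\qquad E=P+R.$$
The numbers $V$ and $\Theta$ are evaluated at $t$. Our first estimate says that the chord $[x,z]$ is short.

\begin{lemma}\label{l:short}
$E^2\le V\Theta\,(1-s^2)(1-t^2)$.
\end{lemma}

\begin{proof}
Let $\bk=\frac12(p_+-p_-)$, $\bk'=\frac12(q_+-q_-)$, $n(\sigma)=\|\bv-\sigma\bk\|$ and $n'(\sigma)=\|\bw-\sigma\bk'\|$. (Primes do not denote derivatives.) Testing the inequality $\delta\le b$ on $x$ and on $z$ gives, for small $\sigma,\sigma'$,
$$A'n'(\sigma')-An(\sigma)\le b(s+A\sigma,\,t+A'\sigma'),\qquad Bn(\sigma)-B'n'(\sigma')\le b(s-B\sigma,\,t-B'\sigma'),$$
with equality at $\sigma=\sigma'=0$. Let $m(\sigma)=n(\sigma)+n(-\sigma)-2\ge0$, define $m'$ from $n'$ in the same way, and let $H$ be the Hessian form of $b$ at $(s,t)$. Adding the inequalities for $(\sigma,\sigma')$ and $(-\sigma,-\sigma')$, we get
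\begin{align}
A'm'(\sigma')-Am(\sigma)&\le H(A\sigma,A'\sigma')+o(\sigma^2+\sigma'^2),\label{e:x}\\
Bm(\sigma)-B'm'(\sigma')&\le H(B\sigma,B'\sigma')+o(\sigma^2+\sigma'^2).\label{e:z}
\end{align}
Taking $\sigma'=0$ in (\ref{e:z}) and $\sigma=0$ in (\ref{e:x}) shows that the numbers $a=\limsup_{\sigma\to0}m(\sigma)/\sigma^2$ and $a'=\limsup_{\sigma\to0}m'(\sigma)/\sigma^2$ are finite.

Let $\mu\ne0$. Put $\sigma=\mu\sigma'\sqrt{A'/A}$ in (\ref{e:x}). Put $\sigma'=\mu^{-1}\sigma\sqrt{B/B'}$ in (\ref{e:z}), or $\sigma'=0$ if $B'=0$. This yields
$$a'\le\mu^2a+H(\mu\sqrt A,\sqrt{A'}),\qquad\mu^2a\le a'+H(\mu\sqrt B,\sqrt{B'}).$$
Adding, and writing $\Gamma=\sqrt{AA'}+\sqrt{BB'}$, we obtain $0\le d(\mu^2b_{ss}+b_{tt})+2\mu\Gamma b_{st}$ for all $\mu\ne0$. Therefore $b_{ss},b_{tt}\ge0$ and $\Gamma^2b_{st}^2\le d^2b_{ss}b_{tt}$.

Finally, $d^2-\Gamma^2=(\sqrt{A'B}-\sqrt{AB'})^2$ and $E(\sqrt{A'B}-\sqrt{AB'})=M\Gamma$. Thus $d^2=\Gamma^2(1+M^2/E^2)$, and the last inequality becomes $E^2(b_{st}^2-b_{ss}b_{tt})\le M^2b_{ss}b_{tt}$. It remains to apply Lemma~\ref{l:barrier}.
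\end{proof}

Next we estimate the distances from $x$ and $z$ to the endpoints $p(\pm1)$. Put
$$c=\frac{s-t}M,\qquad\omega=\frac{1-c^2}V=\frac{\lambda(1-st)}{M^2},\qquad\mbox{so that}\quad c^2+\omega\le\frac1V.$$

\begin{lemma}\label{l:ends}
Let $j\in\{-1,1\}$.
\begin{enumerate}
\item If $B'=0$, or if at least one of the numbers $s_1=s+\frac AB(s-j)$ and $t_1=t+\frac{A'}{B'}(t-j)$ lies in $[-1,1]$, then $\|z-p(j)\|^2\le(s-j-cB)^2+\omega B^2B'/d$.
\item If $s_2=s+\frac BA(s-j)$ lies in $[-1,1]$, then $\|x-p(j)\|^2\le(s-j+cA)^2+\omega AA'^2/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $B'=0$, then $f(z)=q(t)$ and $\|z-p(j)\|=|t-j|=|s-j-cB|$. Let $B'>0$ and $r=\|z-p(j)\|=\|f(z)-q(j)\|$. By homothety, $\|x-p(s_1)\|=\frac ABr$ and $\|f(x)-q(t_1)\|=\frac{A'}{B'}r$. Hence
$$\frac{Md}{BB'}\,r\le\delta(s_1,t_1),\qquad\mbox{while}\qquad s_1-t_1=\frac{Md}{BB'}\,(cB-s+j).$$
So it suffices to prove that $\delta(s_1,t_1)^2\le(s_1-t_1)^2+\lambda\frac d{B'}(1-st)$.

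This follows from (\ref{e:out}) unless $s_1,t_1\in[-1,1]$. In that case we use $\delta\le b$ and the identity
$$2(1-s_1t_1)=(1+s_1)(1-t_1)+(1-s_1)(1+t_1).$$
In passing from $(s,t)$ to $(s_1,t_1)$, the distances to $j$ are multiplied by $\frac dB$ and $\frac d{B'}$, and the distances to $-j$ decrease. Hence $1-s_1t_1\le\frac d{B'}(1-st)$, as required.

2. Let $t_2=t+\frac{B'}{A'}(t-j)$ and $r=\|x-p(j)\|$. Now $\|z-p(s_2)\|=\frac BAr$ and $\|f(z)-q(t_2)\|=\frac{B'}{A'}r$. Thus $\frac{Md}{AA'}r\le\delta(s_2,t_2)$, while $s_2-t_2=\frac{Md}{AA'}(s-j+cA)$. We conclude as before, with the factor $\frac dA$ in place of $\frac d{B'}$.
\end{proof}

Put $u=1-s$ and $v=1-t$, so that $v=u+cM$.

\begin{lemma}\label{l:mean}
The weighted mean $S=\big(B\|x-p_-\|^2+A\|z-p_-\|^2\big)/d$ satisfies
$$S\le(1+s)^2+\frac TV,\qquad\mbox{where}\qquad T=AB+\frac{4AB'}{v+\sqrt{v^2+R^2}}.$$
\end{lemma}

\begin{proof}
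Note that $u+cB=v+cB'$ and $u-cA=v-cA'$. Let
$$\zeta=\sqrt{(v+cB')^2+\omega B^2B'/d},\qquad\xi=\sqrt{(v-cA')^2+\omega AA'^2/d}.$$
We claim that
\begin{align}
\|x-p_-\|^2&\le(1+s+cA)^2+\omega AA'+4\tfrac AB(\zeta-v-cB'),\label{e:xb}\\
\|z-p_-\|^2&\le(1+s-cB)^2+\omega BB'+4\tfrac{B'}{A'}(\xi-v+cA').\label{e:zb}
\end{align}
The last terms in both lines are nonnegative.

If $B(1+s)\le Au$, then (\ref{e:xb}) follows from Lemma~\ref{l:ends}(2) with $j=-1$. Otherwise $r:=Au/B<1+s$, and Lemma~\ref{l:ends}(1) with $j=1$ gives $\|z-p_+\|\le\zeta$. By homothety $\|x-p(s-r)\|\le\frac AB\zeta$. Therefore
$$\|x-p_-\|^2\le\big(1+s-r+\tfrac AB\zeta\big)^2=(1+s+cA)^2+\omega\tfrac{A^2B'}d+2(1+s-r)\tfrac AB(\zeta-v-cB'),$$
which implies (\ref{e:xb}).

If $B'=0$, or $A(1+s)\le Bu$, or $A'(1+t)\le B'v$, then (\ref{e:zb}) follows from Lemma~\ref{l:ends}(1) with $j=-1$. Otherwise $r':=B'v/A'<1+t$, and Lemma~\ref{l:ends}(2) with $j=1$ gives $\|f(x)-q_+\|=\|x-p_+\|\le\xi$. By homothety in $\tilde Y$ we get $\|f(z)-q(t-r')\|\le\frac{B'}{A'}\xi$. Since $\|z-p_-\|=\|f(z)-q_-\|$,
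$$\|z-p_-\|^2\le\big(1+t-r'+\tfrac{B'}{A'}\xi\big)^2=(1+t-cB')^2+\omega\tfrac{AB'^2}d+2(1+t-r')\tfrac{B'}{A'}(\xi-v+cA').$$
As $1+t-cB'=1+s-cB$, this implies (\ref{e:zb}).

Averaging (\ref{e:xb}) and (\ref{e:zb}) with the weights $B/d$ and $A/d$ gives
$$S\le(1+s)^2+(c^2+\omega)AB+\frac{4A}{A'}\Big(\frac{A'\zeta+B'\xi}d-v\Big).$$
By the Cauchy--Schwarz inequality,
$$\Big(\frac{A'\zeta+B'\xi}d\Big)^2\le\frac{A'\zeta^2+B'\xi^2}d=v^2+R^2\Big(c^2+\omega\,\frac{B^2+AA'}{d^2}\Big)\le v^2+\frac{R^2}V.$$
The lemma follows, because $\sqrt{v^2+R^2/V}-v\le R^2\big/\big(V(v+\sqrt{v^2+R^2})\big)$ and $AR^2/A'=AB'$.
\end{proof}

\section{Segments of matched points}\label{s:segments}

We now describe two situations in which the estimates of Section~\ref{s:compare} are contradictory.

\begin{lemma}\label{l:local}
If $p_-,p_+\in G$ and $\dist(p_\pm,\partial K)\ge\|p_+-p_-\|$, then $[p_-,p_+]\subseteq G$.
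\end{lemma}

\begin{proof}
Suppose not, and use the notation of Section~\ref{s:compare}. By convexity, $K$ contains the ball of radius $2$ about $p(s)$. So $A,B\ge2$ and $E^2\ge4$, contrary to Lemma~\ref{l:short}.
\end{proof}

Put $\eta=\kappa/100$.

\begin{lemma}\label{l:key}
Let $p_-,p_+\in G$ be distinct points with $(p_-,p_+)\subseteq\inter K$. Assume that some $\varphi\in X^*$ satisfies $\varphi(p_+-p_-)=\|p_+-p_-\|^2$ and
\begin{equation}\label{e:link}
\varphi(x-p_-)\le\|x-p_-\|^2+\eta\,\|p_+-p_-\|\min\{\|x-p_-\|,\|x-p_+\|\}\quad\mbox{for all }x\in\partial K.
\end{equation}
Then $[p_-,p_+]\subseteq G$.
\end{lemma}

\begin{proof}
Suppose not, and use the notation of Section~\ref{s:compare}; the hypothesis survives rescaling. Apply (\ref{e:link}) to $x$ and $z$, and average with the weights $B/d$ and $A/d$. Since $(Bx+Az)/d=p(s)$, we get
$$2(1+s)\le S+2\eta\,\big(1-|s|+2AB/d\big).$$

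We have $AB/d\le6(1-s^2)$. If $d\le1-s^2$, this follows from $AB\le d^2/4$. Otherwise it follows from Lemma~\ref{l:short} and $|s-t|\le M\le d$, which give
$$AB\le2(1-s^2)(1-t^2)\le2(1-s^2)(1-s^2+2d).$$
So $2(1+s)\le S+26\eta(1-s^2)$. With $\Sigma=V(1-s^2)$, Lemmas~\ref{l:mean} and \ref{l:short} now read
\begin{equation}\label{e:two}
(1-26\eta)\Sigma\le T,\qquad E^2\le\Theta\,\Sigma\,(1-t^2).
\end{equation}
We shall use that $AB'\le\min\{P,R\}^2$, which holds because $B'\le B$ and $A\le A'$.
\smallskip

{\em Case 1: $t\le0.99$.} By the definition of $T$,
$$(1-t^2)T\le(1-t^2)P^2+2(1+t)\min\{P,R\}^2.$$
If $R\ge P$, the right side equals $(4-v^2)P^2\le(1-\frac14v^2)E^2$. If $R\le P$, then $E^2\ge P^2+3R^2$, so $E^2$ exceeds the right side by at least
$$t^2P^2+(1-2t)R^2\ge\min\{t^2,v^2\}P^2\ge\tfrac14\min\{t^2,v^2\}E^2.$$
Since $v\ge|t|/100$, in both cases $(1-t^2)T\le(1-\gamma t^2)E^2$ with $\gamma=10^{-4}/4$.

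By (\ref{e:two}), $1-26\eta\le\Theta(1-\gamma t^2)$. Inserting the value of $\Theta$, we obtain
$$\kappa-26\eta(1+\kappa)\le(1+C)\kappa|t|-\gamma t^2\le\frac{(1+C)^2\kappa^2}{4\gamma}=\frac\kappa{10}.$$
This contradicts the choice of $\eta$.
\smallskip

{\em Case 2: $t>0.99$.} Now $v<0.01$, and (\ref{e:two}) gives $E^2\le2.002\,\Sigma v$. In particular $AB=P^2\le0.021\,\Sigma$, so that
\begin{equation}\label{e:tip}
\frac{4AB'}{v+\sqrt{v^2+R^2}}=T-AB\ge0.97\,\Sigma.
\end{equation}
Thus $B'>0$. Dividing (\ref{e:tip}) by the inequality $4PR\le E^2\le2.002\,\Sigma v$, we get
$$\frac{AB'}{PR}\cdot\frac{2v}{v+\sqrt{v^2+R^2}}\ge0.96.$$
Both factors are at most $1$, so each is at least $0.96$. The second factor gives $R\le v/2$. The first gives
$$\Big(1+\frac MA\Big)\Big(1+\frac M{B'}\Big)=\Big(\frac{PR}{AB'}\Big)^2\le1.1,$$
whence $M\le0.1\min\{A,B'\}\le0.1R\le v/20$.

As $|s-t|\le M$, it follows that $s>0$ and $1-s^2\ge1-s\ge0.95v$. So the right side of (\ref{e:tip}) exceeds $0.9v$. But its left side is at most $2R^2/v\le v/2$, a contradiction.
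\end{proof}

The next lemma produces segments satisfying (\ref{e:link}) by nearly maximizing $\varphi(x-p)/\|x-p\|^2$ over $\partial K$.

\begin{lemma}\label{l:choose}
Let $p\in G$ and $0\ne\varphi\in X^*$. Assume that either $p\in\inter K$, or $p\in\partial K$ and $\varphi$ is as in Definition~\ref{d:ls} for the point $p$. Then there is $y\in\partial K$ such that $\varphi(y-p)>0$ and $(p,y)\subseteq G\cap\inter K$.
\end{lemma}

\begin{proof}
We may assume $p=0$. In both cases, if $\varphi(h)>0$, then $\tau h\in\inter K$ for all small $\tau>0$. Hence $\varphi$ is positive at some point of $\partial K$, and $(0,y)\subseteq\inter K$ for each such point $y$. Also in both cases the function $\rho(x)=\varphi(x)/\|x\|^2$ is bounded above on $\partial K\setminus\{0\}$. Let $\rho^*>0$ be its supremum.

Choose $\theta\in(0,1)$ with $2\theta/(1-\theta)\le\eta$. For $\alpha>0$ put $\rho_\alpha(x)=\rho(x)-\alpha/\|x\|$, and fix $\alpha$ so small that the set
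$$Z=\{x\in\partial K\setminus\{0\}:\rho_\alpha(x)\ge(1-\theta)\rho^*\}$$
is nonempty. On $Z$ we have $\alpha/\|x\|\le\theta\rho^*$, so $Z$ stays away from $0$ and is closed.

Let $\beta=\alpha/(\diam K)^2$. Ekeland's principle gives $y\in Z$ with $\rho_\alpha(x)\le\rho_\alpha(y)+\beta\|x-y\|$ for $x\in Z$. The same inequality is obvious on the rest of $\partial K\setminus\{0\}$. Multiplying by $\|x\|^2$, we get for all $x\in\partial K$
$$\varphi(x)\le\rho(y)\|x\|^2+\alpha\,\frac{\|x\|(\|y\|-\|x\|)}{\|y\|}+\beta\|x\|^2\|x-y\|\le\rho(y)\|x\|^2+2\alpha\min\{\|x\|,\|x-y\|\}.$$
Here $\rho(y)\ge(1-\theta)\rho^*>0$ and $2\alpha\le2\theta\rho^*\|y\|\le\eta\rho(y)\|y\|$. So Lemma~\ref{l:key} applies to $p_-=0$, $p_+=y$ and the functional $\varphi/\rho(y)$.
\end{proof}

\section{Proofs of Theorems~\ref{t:one}, \ref{t:main} and Corollary~\ref{c:main}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:one}]
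An affine isometry extending $f$ maps $K$, which is the convex hull of $\partial K$, onto $L$. So the condition is necessary.

Conversely, assume that $G$ meets $\inter K$, and suppose that $G\ne K$. Since $G$ is closed and $\inter K$ is connected, there is a point $p_1\in\partial G\cap\inter K$. Let $r=\frac13\dist(p_1,\partial K)$ and $G_1=\{p\in G:\|p-p_1\|\le r\}$. By Lemma~\ref{l:local}, the closed set $G_1$ is convex, and clearly $p_1\in\partial G_1$.

The Bishop--Phelps theorem gives $p_0\in G_1$ with $\|p_0-p_1\|<r$ and a nonzero $\varphi\in X^*$ that attains its maximum over $G_1$ at $p_0$. By Lemma~\ref{l:choose}, $G$ contains a segment $(p_0,y)$ with $\varphi(y-p_0)>0$. The points of this segment near $p_0$ lie in $G_1$, which is a contradiction.

Thus $G=K$. The same argument applies to $f^{-1}$, because $F$ sends interior points to interior points. So every point of $L$ belongs to a matched pair as well. Hence $F:K\to L$ is a bijective isometry extending $f$, and Mankiewicz's theorem completes the proof.
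\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:one}, it is enough to find one point in $G\cap\inter K$. In case (2) it is provided by Lemma~\ref{l:choose}, since $\partial K\subseteq G$.

In case (1) we may assume $K=-K$. Let $r=\dist(0,\partial K)>0$. For $y\in\partial K$ put $q_y=\frac12(f(y)+f(-y))\in L$. We claim that
\begin{equation}\label{e:centre}
\delta(0,q_y)\le\|y\|-r.
\end{equation}
We may assume $M=\delta(0,q_y)>0$, and apply Lemma~\ref{l:align} to the pair $(0,q_y)$. By symmetry, $z=-x$ and $B=A\ge r$.

Let $h=f(y)-q_y$, so that $\|h\|=\|y\|$. Consider the even convex function
$$\psi(\tau)=\|\tau\bw-h\|+\|\tau\bw+h\|.$$
The numbers $\psi(A+M)$ and $\psi(A-M)$ are the sums of the distances to $f(y)$ and $f(-y)$ from $f(x)$ and from $f(-x)$, respectively. So both equal $\|x-y\|+\|x+y\|$. Since $0\le A-M<A+M$, convexity gives $\psi(A+M)\le\psi(0)=2\|y\|$. On the other hand, $\psi(A+M)\ge2(A+M)\ge2(r+M)$. This proves (\ref{e:centre}).

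Choose $y_n\in\partial K$ with $\|y_n\|\to r$. By (\ref{e:ray}) for $L$, we have $\|q_{y_n}-q_{y_m}\|\le\delta(0,q_{y_n})+\delta(0,q_{y_m})$. So by (\ref{e:centre}) the points $q_{y_n}$ converge to some $q\in L$ with $\delta(0,q)=0$. Hence $0\in G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
We show that $K$ has a Lipschitz smooth boundary point. Let $|\cdot|$ be an equivalent $2$-uniformly smooth norm on $X$, and fix $p\in\inter K$. By the Borwein--Preiss principle, there are $x_n\in\partial K$ and $\mu_n>0$, with $\sum\mu_n$ as small as we wish, such that the continuous convex function
$$\psi(x)=|x-p|^2+\sum_n\mu_n|x-x_n|^2$$
attains its minimum over $\partial K$ at some point $y$. If $\sum\mu_n$ is small enough, then $\psi(p)<\psi(y)$. The convex set $\{\psi<\psi(y)\}$ contains $p$ and misses $\partial K$, so it lies in $K$.

Let $-\varphi$ be a subgradient of $\psi$ at $y$. It is nonzero because $\psi(p)<\psi(y)$. By $2$-uniform smoothness there is $C'>0$ such that for all $h\in X$
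$$\psi(y+h)\le2\psi(y)-\psi(y-h)+C'\|h\|^2\le\psi(y)-\varphi(h)+C'\|h\|^2.$$
Hence $y$ and $\varphi/C'$ satisfy Definition~\ref{d:ls}, and Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
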